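# The friction law for glacier sliding with cavities over Gaussian random beds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady sliding of Newtonian ice over a rigid bed of small slope from which the ice can detach. Over periodic beds the drag decreases at high sliding speed $U$. We determine whether this rate weakening survives on irregular three-dimensional beds, modelled as stationary Gaussian fields with finite range of dependence.

Uniformly over all sufficiently large domains, the mean friction coefficient lies between $c(\log U)^{-9/2}$ and $C(\log U)^{-1/4+o(1)}$. Thus the drag has no positive Coulomb limit, but it decays more slowly than every power of $U$. If the bed does not vary across the flow, the friction coefficient is $U^{-1/2}$ up to logarithms.

## 1 Introduction

Models of glaciers and ice sheets need a friction law, which gives the drag at the bed in terms of the sliding speed $U$ and the effective pressure $N$ (ice pressure minus water pressure). On a hard bed the drag comes from the flow of ice over bumps. When $U/N$ is large, water-filled cavities open behind the bumps.

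The classical model of this process [Nye69, Kam70, Fow86, Sch05] treats ice as a Stokes fluid of viscosity $\eta$, with no shear stress at the bed, and linearizes in the slope. Let the bed have horizontal scale $\ell_0$ and height $\alpha\ell_0\,b(x)$, where $x\in\mathbb R^d$ is measured in units of $\ell_0$. The case $d=2$ describes three-dimensional flow, and $d=1$ describes plane flow. Let $\alpha\ell_0\,h(x)$ be the height of the lower ice surface, which we call the roof.

In steady sliding in the direction $e_1$, the roof has vertical velocity $\alpha U\partial_1h$. A vertical boundary velocity $w$ produces the normal stress $2\eta\ell_0^{-1}\Lambda w$ in a viscous half-space, where $\Lambda=(-\Delta)^{1/2}$. The rescaled contact pressure $P$ therefore satisfies

$$
P=\nu+\Lambda\partial_1h,\qquad P\ge0,\qquad h\ge b,\qquad P\,(h-b)=0,\qquad\text{where }\ \nu=\frac{N\ell_0}{2\eta U\alpha}. \tag{1.1}
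$$

If $\tau$ denotes the spatial mean of $P\,\partial_1b$, the physical drag is $\alpha N\tau/\nu$. Thus $\tau/\nu$ is a friction coefficient, and high speed means $\nu\to0$.

For plane periodic beds, the drag passes through a maximum and then decreases [Fow86, Sch05]. This is called rate weakening. Ice-sheet models often use instead a regularized Coulomb law, in which the drag tends to a positive multiple of $N$. Which behaviour is correct for irregular three-dimensional beds is a long-standing question. Simulations show weakening for three-dimensional periodic beds [HIZG20], but little or none for measured beds [HIWZ21]. We answer the question for the model (1.1) with Gaussian beds.

### 1.1 Statement of the main result

We pose (1.1) on $\mathbb T=\mathbb R^d/\ell\mathbb Z^d$, with $d\in\{1,2\}$. We write $\langle f\rangle$ for the spatial mean and $\langle P,f\rangle$ for the corresponding duality pairing. For $k\in\frac{2\pi}{\ell}\mathbb Z^d$ we set $\hat f(k)=\langle fe^{-ik\cdot x}\rangle$, and $|f|_{1/2}^2=\sum_k|k||\hat f(k)|^2$.

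A *solution* is a function $h\ge b$ with $h,\partial_1h\in H^{1/2}(\mathbb T)$ such that $P=\nu+\Lambda\partial_1h$ is nonnegative and $\langle P,h-b\rangle=0$. In particular, $P$ is a nonnegative measure with $\langle P\rangle=\nu$. The following lemma is proved in the appendix.

**Lemma 1.1.** *For every smooth $b$ and every $\nu>0$ there is a unique solution, and it depends measurably on $b$. Moreover,*

$$
\tau:=\langle P,\partial_1b\rangle=|\partial_1h|_{1/2}^2=\sum_{k\ne0}\frac{|\hat P(k)|^2}{|k|}\le|\partial_1b|_{1/2}^2 . \tag{1.2}
$$

Fix a real function $\varphi\in C_c^\infty(B_{1/2})$ with $\int\varphi^2=1$. For $\ell\ge8$, let $W$ be white noise on $\mathbb T$ and let

$$b=\varphi*W.$$

This is a smooth stationary Gaussian field of variance one, whose restrictions to sets at distance at least one are independent. We study the mean friction coefficient

$$\mu=\mathbb E\tau/\nu .$$

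**Theorem 1.2.** *There are $c,C,\nu_0>0$, depending only on $\varphi$, such that the following holds for $0<\nu\le\nu_0$.*

*(i) If $d=2$ and $\ell\ge1/\nu$, then*

$$
c\,|\log\nu|^{-9/2}\le\mu\le C\,|\log\nu|^{-1/4}\big(\log|\log\nu|\big)^{3/2}.
$$

*(ii) If $d=1$ and $\ell\ge1/\nu$, then*

$$
c\,\nu^{1/2}|\log\nu|^{1/4}\le\mu\le C\,\nu^{1/2}|\log\nu|^{5/4}.
$$

*(iii) If $d\in\{1,2\}$ and $8\le\ell\le1/\nu$, then $\mu\le C\nu\ell\,|\log\nu|$.*

**Remark 1.3.**

(i) By (1.2), we have $\mu\le C/\nu$ at low speed. So in three dimensions the drag rises and eventually returns to zero. Its decay, however, is only a power of $\log U$.

(ii) Both randomness and variation across the flow are needed for this slow decay. Part (ii) shows the second point. For the first, the proof of part (iii) gives $\tau/\nu\le C_b\,\nu|\log\nu|$ for every fixed smooth periodic bed.

(iii) By part (iii), the condition $\ell\ge1/\nu$ in part (i) is optimal up to logarithms. To see the law of the infinite bed, one needs a domain whose length grows essentially in proportion to $U/N$.

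#### Limitations and possible generalizations

The powers of the logarithm in Theorem 1.2 do not match. The heuristic argument in Section 2.2 suggests $\mu\asymp|\log\nu|^{-1/2}$ for $d=2$, which we do not prove. We also do not prove that $\mu$ is eventually monotone in $\nu$, or that it converges as $\ell\to\infty$.

Our proof uses the linearity of $\Lambda\partial_1$ throughout. Glen's nonlinear flow law, finite slopes and regelation are not covered.

### 1.2 Discussion of related results

#### Previous results on sliding laws

Without cavities, Nye [Nye69] and Kamb [Kam70] expressed the drag through the power spectrum of the bed. Lliboutry [Lli68, Lli79] introduced cavitation into the theory and treated irregular beds by approximate arguments. Iken [Ike81] bounded the friction coefficient by the largest slope of the bed. For Gaussian beds this bound diverges as $\ell\to\infty$.

Fowler [Fow86] solved (1.1) for plane periodic beds with one cavity per period. In [Fow87] he derived approximate laws for beds with many scales by a formal renormalization. Schoof [Sch05] treated plane beds with several cavities per period and extended Iken's bound to general beds of bounded slope. These exact solutions use complex analysis and are confined to $d=1$.

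Computations with Glen's law can be found in [GCRZ07, dDFH22] for plane flow and in [HIZG20, HIWZ21] for three-dimensional flow. Theorem 1.2 concerns a simpler model than these, but it reproduces their contrast between periodic and irregular beds. We know of no earlier rigorous determination of the high-speed behaviour for random beds with cavitation, in either dimension.

#### Preliminary comments on the proof

The operator $\Lambda\partial_1$ is skew-symmetric. It is not coercive, and no maximum principle is available. We use skew-symmetry to compare the pressure for one bed with the roof for another.

Several ingredients are borrowed. The picture of sparse contacts on high peaks comes from the theory of rough elastic contact [GW66]. Testing with translates is standard for variational inequalities, and so is the rotation of two independent fields in Gaussian analysis. Section 5.3 uses symmetrization and contraction [LT91]. Section 5.4 adapts the idea behind the discrepancy bounds of Roth [Rot54] and Halász [Hal81], that rectangles of equal area and different shapes give almost orthogonal contributions.

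### 1.3 Organization of the paper

Section 2 fixes notation and explains the exponents heuristically. Section 3 states three propositions and deduces Theorem 1.2 from them. The first is proved in Section 4, and the other two in Section 5.

## 2 The pressure as a collection of point forces

### 2.1 Notation

Constants $c,C$ depend only on $\varphi$, and $\nu$ is always sufficiently small. We set

$$L=\sqrt{2\log(1/\nu)},\qquad g=h-b\ge0 .$$

Functions and measures on $\mathbb T$ are extended periodically, and all convolution kernels are defined on $\mathbb R^d$.

Let $\rho$ be a smooth even probability density that is positive in $B_1$, vanishes outside $B_1$, and satisfies $\hat\rho\ge0$. A suitable convolution square has these properties. Put $\rho_r=r^{-d}\rho(\cdot/r)$ and $f_r=\rho_r*f$. Then $|\nabla\rho_r|\le Cr^{-1}\rho_{2r}$.

Let $\phi_s(x)=c_d\,s\,(s^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, so that $\hat\phi_s(k)=e^{-s|k|}$. We use the following elementary facts.

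- The function $s\mapsto s^d\phi_s(x)$ is nondecreasing.
- We have $|\nabla\phi_s|\le Cs^{-1}\phi_s$ and $\phi_s*\rho_r\le C\phi_{s+r}$.
- The values $\phi_s(x)$ and $\phi_{s'}(x')$ are comparable if $s\le s'\le2s$ and $|x-x'|\le2s$. We call this the Harnack inequality.

The force acting within distance about $s$ of a point is measured by

$$F_s=s^d\,\phi_s*P .$$

It is nondecreasing in $s$.

If $(h,P)$ and $(h',P')$ are solutions for two beds, skew-symmetry gives

$$
\langle P,h'\rangle+\langle P',h\rangle=\nu\langle h+h'\rangle. \tag{2.1}
$$

This identity remains true if all four functions are mollified with $\rho_r$. Similarly, $\langle P,\kappa*h\rangle=\nu\langle h\rangle=\langle P,h\rangle$ for every even probability density $\kappa$. Since $\langle P,g\rangle=0$, we obtain

$$
\nu\langle h\rangle=\langle P,b\rangle,\qquad\langle P,\kappa*g\rangle=\langle P,b-\kappa*b\rangle. \tag{2.2}
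$$

Finally, Parseval's identity gives

$$
\langle P,h-h(\cdot-se_1)\rangle=\sum_k|k|\,k_1\sin(sk_1)\,|\hat h(k)|^2 . \tag{2.3}
$$

### 2.2 Heuristics

This subsection is not used in the proofs.

For small $\nu$, the ice rests on peaks of height about $L$, whose heights differ by about $1/L$. Think of $P$ as a collection of point forces of size $F$ and number density $\nu/F$. By (1.2), $\tau$ is the self-energy of these forces per unit area. Hence $\mu\approx F$ up to logarithms. The forces must be just large enough to bend the roof over the differences in peak height.

For $d=1$, a force $F$ tilts the roof by an angle of about $F$. Over the distance $F/\nu$ to the next contact, this changes the height by $F^2/\nu$. Thus $F\approx\nu^{1/2}$ up to logarithms.

For $d=2$, a force $F$ induces a vertical velocity of order $F/|x|$. Integration along the flow gives a displacement of order $F\log(1/\nu)\approx FL^2$, so $F\approx L^{-3}$. A peak has curvature of order $L$, so the radius $a$ of the contact satisfies $F\approx La^2$. This predicts $\mu\approx F/a\approx1/L$.

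## 3 Proof of the main result

The first proposition bounds the drag in terms of the local force.

**Proposition 3.1.** *Let $\ell\ge8$, $\nu\le r\le1\le R$, $S>0$ and $X\in(0,\infty]$. Then*

$$
\mathbb E\langle P,|\partial_1h_r-\partial_1b|\rangle\le C\nu Lr, \tag{3.1}
$$

$$
\mathbb E\sum_{k\ne0}\frac{|\hat P(k)|^2}{|k|}\,\frac{S}{1+S^2k_1^2}\le C\nu L . \tag{3.2}
$$

*Moreover, with $I_1=\log(1+R/r)$ and $I_2=1/r$,*

$$
\mathbb E\tau\le C\nu L\Big(r+\frac1R\Big)+CL\,\mathbb E\langle P,\mathbf 1_{F_R>X}\rangle+CI_d\,\mathbb E\langle P,F_R\mathbf 1_{F_R\le X}\rangle . \tag{3.3}
$$

The next two propositions say that the local force is neither too small nor too large.

**Proposition 3.2.** *Let $\ell\ge1/\nu$. Set $F_*=L^{-9}$ if $d=2$, and $F_*=\nu^{1/2}L^{-3/2}$ if $d=1$. Then*

$$\mathbb E\langle P,F_1\rangle\ge c\,\nu F_* .$$

**Proposition 3.3.** *Let $d=2$, $\ell\ge1/\nu$ and $R=\nu^{-1/8}$. For $L^{-2}\le X\le1$,*

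$$\mathbb E\langle P,\mathbf 1_{F_R>X}\rangle\le C\nu\,\frac{(\log L)^2}{L^2X}.$$

**Proof of Theorem 1.2.**

*Lower bounds.* By (1.2),

$$
\tau=\int_0^\infty\sum_{k\ne0}|\hat P(k)|^2e^{-s|k|}\,ds=\int_0^\infty\big(s^{-d}\langle P,F_s\rangle-\nu^2\big)\,ds ,
$$

and the integrand is nonnegative. Restrict the integral to $1\le s\le\nu^{-1/4}$, where $F_s\ge F_1$. Proposition 3.2 gives

$$
\mathbb E\tau\ge c\nu F_*\int_1^{\nu^{-1/4}}s^{-d}\,ds-\nu^{7/4}.
$$

Hence $\mu\ge cL^{-9}$ for $d=2$, and $\mu\ge c\nu^{1/2}L^{1/2}$ for $d=1$.

*Upper bound in (i).* Let $R=\nu^{-1/8}$. Integrating Proposition 3.3 in $X$ gives

$$
\mathbb E\langle P,F_R\mathbf 1_{F_R\le1}\rangle\le\nu L^{-2}+\int_{L^{-2}}^1\mathbb E\langle P,\mathbf 1_{F_R>X}\rangle\,dX\le C\nu\frac{(\log L)^3}{L^2}.
$$

Now (3.3) with $X=1$ yields

$$
\mu\le C\Big(Lr+\frac LR+\frac{(\log L)^2}{L}+\frac{(\log L)^3}{L^2r}\Big).
$$

The choice $r=(\log L/L)^{3/2}$ gives $\mu\le CL^{-1/2}(\log L)^{3/2}$.

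*Upper bound in (ii).* For $d=1$, (3.2) with $S=R$ implies

$$
\mathbb E\langle P,F_R\rangle=R\nu^2+R\,\mathbb E\sum_{k\ne0}|\hat P(k)|^2e^{-R|k|}\le R\nu^2+\frac{C\nu L}{R}.
$$

Use (3.3) with $X=\infty$, $r=\nu$ and $R=(L/\nu)^{1/2}$. Since $I_1\le CL^2$, this gives $\mu\le C\nu^{1/2}L^{5/2}$.

*Part (iii).* For $d=2$, we have $\hat P(0,k_2)=0$ whenever $k_2\ne0$. Thus the average of $P$ in $x_1$ is the constant $\nu$. The average of $e^{-ik_1x_1}P$ in $x_1$ is therefore a function of $x_2$ of modulus at most $\nu$, and

$$\sum_{k_2}|\hat P(k_1,k_2)|^2\le\nu^2 .$$

For $d=1$ we simply have $|\hat P(k)|\le\nu$. In both cases,

$$
\langle P,\partial_1h_r\rangle=\sum_{k_1\ne0}\frac{|\hat P(k)|^2}{|k|}\hat\rho(rk)\le C\nu^2\sum_{k_1\in\frac{2\pi}{\ell}\mathbb Z\setminus\{0\}}\frac1{|k_1|(1+r|k_1|)}\le C\nu^2\ell\log\Big(2+\frac\ell r\Big).
$$

Combine this with (3.1) for $r=\nu$. ∎

## 4 Proof of Proposition 3.1

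### 4.1 Gaussian fields tested against the pressure

**Lemma 4.1.** *Let $f$ be a translate of a derivative of $b$ of order at most three, possibly $b$ itself. For every random Borel function $0\le\chi\le1$,*

$$
\mathbb E\langle P,\chi|f|\rangle\le CL\,\mathbb E\langle P,\chi\rangle+C\nu^2 . \tag{4.1}
$$

*In particular, $\mathbb E\langle P,|f|\rangle\le C\nu L$. Moreover,*

$$
\mathbb E\langle h\rangle\le L+C\,\frac{\log L}{L}. \tag{4.2}
$$

**Proof.** After division by a constant we may assume $\mathbb Ef(0)^2\le1$. Let $T>0$ and $\psi=(|f|-T)_+$. By stationarity, $f(0)$ and $\nabla f(0)$ are independent. Hence

$$\mathbb E\langle\psi^2\rangle+\mathbb E\langle|\nabla\psi|^2\rangle\le Ce^{-T^2/2}.$$

By (1.2), we have $\langle P,\psi\rangle\le\nu\langle\psi\rangle+\tau^{1/2}|\psi|_{1/2}$. Therefore

$$
\mathbb E\langle P,(|f|-T)_+\rangle\le C\big(\nu+(\mathbb E\tau)^{1/2}\big)e^{-T^2/4}. \tag{4.3}
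$$

Also by (1.2), $\mathbb E\tau\le C$. Taking $T=2L$, for which $e^{-T^2/4}=\nu^2$, proves (4.1).

Applied to $f=\partial_1b$, estimate (4.1) gives $\mathbb E\tau\le C\nu L$. Insert this in (4.3), with $f=b$ and $T=L+3\log L/L$. Since $e^{-T^2/4}\le\nu^{1/2}L^{-3/2}$, we get $\mathbb E\langle P,b\rangle\le\nu T+C\nu/L$. By (2.2), this is (4.2). ∎

Let $\kappa$ be an even probability density supported in $\overline B_{2r}$. By Taylor's formula, $|f-\kappa*f|$ is bounded by $Cr^2$ times an average of translates of $|\nabla^2f|$. Consequently,

$$
\mathbb E\langle P,|f-\kappa*f|\rangle\le C\nu Lr^2\qquad\text{for }f\in\{b,\partial_1b\}. \tag{4.4}
$$

### 4.2 Proof of the three estimates

Since $g\ge0$, we have $|\partial_1g_r|\le Cr^{-1}g_{2r}$. By (2.2),

$$
\langle P,|\partial_1h_r-\partial_1b|\rangle\le Cr^{-1}\langle P,b-b_{2r}\rangle+\langle P,|\partial_1b_r-\partial_1b|\rangle .
$$

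Thus (3.1) follows from (4.4).

Next, $\langle P,g\rangle=0\le\langle P,g(\cdot-se_1)\rangle$. The left-hand side of (2.3) is therefore at most $\langle P,b-b(\cdot-se_1)\rangle$, whose expectation is at most $C\nu L$. Integrate against $S^{-1}e^{-s/S}\,ds$ on $(0,\infty)$. This replaces $\sin(sk_1)$ by $Sk_1/(1+S^2k_1^2)$. Since $|\hat P(k)|=|k||k_1||\hat h(k)|$ for $k\ne0$, we obtain (3.2).

For (3.3), we split the vertical velocity into a near field and a far field:

$$
\partial_1h_r=\int_0^R(\phi_s*P_r-\nu)\,ds+\partial_1\phi_R*h_r .
$$

For $0<s\le R$, we have $\phi_s*P_r\le C\phi_{s+r}*P\le C(s+r)^{-d}F_R$. So the near field is at most $CI_dF_R$.

With $\kappa=\phi_R*\rho_r$, the far field has modulus at most $CR^{-1}\kappa*(g+|b|)$. By (2.2) and Lemma 4.1,

$$\mathbb E\langle P,|\partial_1\phi_R*h_r|\rangle\le C\nu L/R .$$

Now split $\tau=\langle P,\partial_1b\rangle$ according to whether $F_R>X$. On $\{F_R>X\}$, use (4.1). On the complement, replace $\partial_1b$ by $\partial_1h_r$ using (3.1), and apply the two bounds just obtained. Since $\nu^2\le\nu Lr$, this proves (3.3). ∎

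## 5 Proof of the probabilistic statements

### 5.1 Testing the roof against noise

Estimate (3.2) limits how well the roof can correlate with noise, even if the roof depends on that noise. The next lemma makes this precise.

**Lemma 5.1.** *Let $\nu\le\varepsilon\le1$ and $1\le t\le2/\nu$. Set $K=L^3$ if $d=2$, and $K=t^{1/2}$ if $d=1$. There is a deterministic seminorm $\|\cdot\|$ on $L^2(\mathbb T)$, possibly taking the value $\infty$, with the following two properties.*

*(a) $\mathbb E\|h\|^2\le C\nu L$.*

*(b) Suppose that complex random variables $Z_k$ satisfy*

$$\mathbb E|Z_k|^2\le V\ell^{-d}\min(1,t|k_1|)^2\qquad\text{for all }k.$$

*Then there is a random variable $Z\ge0$ with $\mathbb EZ^2\le CVK^2$ such that, almost surely,*

$$
\Big|\sum_k\hat u(k)\hat\rho(\varepsilon k)Z_k\Big|\le\|u\|\,Z\qquad\text{whenever }\|u\|<\infty.
$$

**Proof.** For $j\in\mathbb Z$, let $\mathcal S_j=\{k:2^j\le|k_1|<2^{j+1}\}$. Taking $S=2^{-j}$ in (3.2) gives

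$$
\mathbb E\sum_{k\in\mathcal S_j}|k||k_1||\hat h(k)|^2\le C\nu L . \tag{5.1}
$$

Define

$$
a_j=\min(1,2^jt)\cdot
\begin{cases}
(1+2^j\varepsilon)^{-1}\log^{1/2}(2+2^{-j}/\varepsilon),&d=2,\\
2^{-j/2},&d=1 .
\end{cases}
$$

We claim that

$$
\ell^{-d}\sum_{k\in\mathcal S_j}\frac{\min(1,t|k_1|)^2\,\hat\rho(\varepsilon k)^2}{|k||k_1|}\le Ca_j^2 . \tag{5.2}
$$

At most $C\ell2^j$ values of $k_1$ occur in $\mathcal S_j$. This proves the claim for $d=1$. For $d=2$, use in addition $\hat\rho(\varepsilon k)^2\le C(1+\varepsilon|k|)^{-3}$ and, for $|k_1|\ge2\pi/\ell$,

$$
\frac1\ell\sum_{k_2}\frac1{|k|(1+\varepsilon|k|)}\le C\log\Big(2+\frac1{\varepsilon|k_1|}\Big).
$$

The sum $a=\sum_ja_j$ satisfies $a\le CK$. For $d=1$ this is a geometric sum. For $d=2$, there are at most $CL^2$ indices with $1/t\le2^j\le1/\varepsilon$. Each contributes at most $CL$, and all remaining indices together contribute at most $CL$.

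For $k\in\mathcal S_j$, put $w(k)=a^{-1}a_j|k||k_1|$. Set

$$
\|u\|^2=\sum_{k_1\ne0}w(k)|\hat u(k)|^2,\qquad Z^2=\sum_{k_1\ne0}\frac{\hat\rho(\varepsilon k)^2|Z_k|^2}{w(k)} .
$$

Then (a) follows from (5.1), and (5.2) gives $\mathbb EZ^2\le CVa^2$. Since $Z_k=0$ for $k_1=0$, the Cauchy–Schwarz inequality proves (b). ∎

### 5.2 Proof of Proposition 3.2

We perturb the bed slightly and show that the new roof follows the perturbation on the old contact set. If the contact forces were too small, this would contradict Lemma 5.1.

Let $\varepsilon=\varepsilon_0/L$. We choose the small constant $\varepsilon_0$ first, and then a small constant $\delta$.

**Step 1: The perturbed roof stays close to the perturbed bed.** Let $\tilde b$ be an independent copy of $b$, and set

$$b'=\theta b+\varepsilon\tilde b,\qquad\theta=\sqrt{1-\varepsilon^2}.$$

Let $(h',P')$ be the solution for $b'$, and let $g'=h'-b'$. The pairs $(b,b')$ and $(b',b)$ have the same law. Hence the mollified form of (2.1), together with (2.2), gives

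$$\mathbb E\langle P_\varepsilon,h'_\varepsilon\rangle=\nu\,\mathbb E\langle h\rangle=\mathbb E\langle P,b\rangle .$$

Since $\tilde b$ is centred and independent of $P$, Lemma 4.1 and (4.4) imply

$$
\mathbb E\langle P_\varepsilon,g'_\varepsilon\rangle=\mathbb E\langle P,\,b-\theta\,\rho_\varepsilon*\rho_\varepsilon*b\rangle\le C\nu L\varepsilon^2 . \tag{5.3}
$$

**Step 2: A test function.** Let

$$q=P_\varepsilon\mathbf 1_{F_1\le\delta F_*}.$$

The mass of $P$ in $B_2(x)$ is at most $CF_1(x)$. Thus, whenever $q(x)>0$,

$$
\int_{B_1(x)}q\le C\delta F_*,\qquad q(x)\le C\delta F_*\varepsilon^{-d}. \tag{5.4}
$$

Suppose, for a contradiction, that $\mathbb E\langle q\rangle\ge\nu/2$.

Let $t_0=1/\nu$ if $d=2$, and $t_0=F_*/\nu$ if $d=1$. Since $\ell\ge t_0$, there is $t\in[t_0/2,t_0]$ with $\ell/t\in\mathbb N$. Divide every line in direction $e_1$ into the segments $I=\{nt\le x_1<(n+1)t\}$. On each segment define

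$$\Pi f=\frac{\int_Iqf}{\int_Iq},$$

with value zero if the denominator vanishes. This is an orthogonal projection in $L^2(q\,dx)$, and it depends only on $b$. Set

$$\xi=\operatorname{sign}\tilde b,\qquad Q=q\,(\xi-\Pi\xi).$$

Then $|Q|\le2P_\varepsilon$ and $\mathbb E[Q\mid b]=0$.

**Step 3: The roof correlates with $Q$.** For small $\varepsilon$,

$$\mathbb E[\xi(x)\tilde b_\varepsilon(x)]=\sqrt{2/\pi}\;\mathbb E[\tilde b(x)\tilde b_\varepsilon(x)]\ge\tfrac12 .$$

Hence $\mathbb E\langle q\xi,\tilde b_\varepsilon\rangle\ge\nu/4$.

The correction $\langle q\,\Pi\xi,\tilde b_\varepsilon\rangle$ is the average over all segments of

$$
\frac1t\,\frac{\big(\int_Iq\xi\big)\big(\int_Iq\tilde b_\varepsilon\big)}{\int_Iq}.
$$

The covariance of $\xi(x)$ and $\tilde b_\varepsilon(y)$ has modulus at most one, and it vanishes if $x$ and $y$ are at distance more than two in $\mathbb T$. By (5.4), the integral of $q$ along an interval of length four is at most $C\delta F_*\varepsilon^{-2(d-1)}$. Conditioning on $b$, we get

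$$
|\mathbb E\langle q\,\Pi\xi,\tilde b_\varepsilon\rangle|\le\frac{C\delta F_*\varepsilon^{-2(d-1)}}{t}\le\frac\nu8 ,
$$

provided $\delta$ is small in terms of $\varepsilon_0$.

Therefore $\mathbb E\langle Q,b'_\varepsilon\rangle=\varepsilon\,\mathbb E\langle Q,\tilde b_\varepsilon\rangle\ge\varepsilon\nu/8$. Since $g'\ge0$ and $|Q|\le2P_\varepsilon$, estimate (5.3) yields

$$
\mathbb E\langle Q,h'_\varepsilon\rangle\ge\frac{\varepsilon\nu}8-C\nu L\varepsilon^2\ge\frac{\varepsilon_0\nu}{16L} \tag{5.5}
$$

if $\varepsilon_0$ is small.

**Step 4: The contradiction.** Let $E_k(x)=e^{ik\cdot x}$ and

$$Z_k=\langle Q,E_k\rangle=\langle q\xi,E_k-\Pi E_k\rangle .$$

Almost everywhere on $\{q>0\}$ we have $|E_k-\Pi E_k|\le2\min(1,t|k_1|)$. The field $\xi$ is centred, bounded by one and has range of dependence one. Thus (5.4) gives

$$
\mathbb E[|Z_k|^2\mid b]\le4\min(1,t|k_1|)^2\,\ell^{-2d}\int_{\mathbb T}q(x)\int_{B_1(x)}q(y)\,dy\,dx\le C\delta F_*\nu\,\ell^{-d}\min(1,t|k_1|)^2 .
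$$

We have $\langle Q,h'_\varepsilon\rangle=\sum_k\widehat{h'}(k)\hat\rho(\varepsilon k)Z_k$, and $h'$ has the law of $h$. Lemma 5.1 and the Cauchy–Schwarz inequality imply

$$
\mathbb E\langle Q,h'_\varepsilon\rangle\le C(\nu L)^{1/2}(\delta\nu F_*)^{1/2}K\le C\delta^{1/2}\frac\nu L .
$$

The last inequality holds in both dimensions by the choice of $F_*$ and $t$. For small $\delta$, it contradicts (5.5).

Hence $\mathbb E\langle P_\varepsilon,\mathbf 1_{F_1>\delta F_*}\rangle>\nu/2$. By the Harnack inequality,

$$\mathbb E\langle P,F_1\rangle\ge c\,\mathbb E\langle P_\varepsilon,F_1\rangle\ge c\,\delta\nu F_* .\qquad∎$$

### 5.3 Concentration of the roof

**Lemma 5.2.** *Let $d=2$, $\ell\ge1/\nu$ and $\varepsilon=1/L$. Then*

$$\mathbb E\langle|h_\varepsilon-L|\rangle\le C\,\frac{\log L}{L}.$$

**Proof.** Write $f=h_\varepsilon$, so that $f\ge b_\varepsilon$. By uniqueness, the law of $f$ is translation invariant. The roof lies above all high peaks of the bed. We show that these peaks are numerous enough to keep it high at most points.

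**Step 1: Sampling the peaks.** Let

$$\lambda=(L^2-36\log L)^{1/2},\qquad\Phi(y)=\min\big(1,(\lambda-y)_+\big).$$

Choose $D\in[4,8]$ with $\ell/D\in\mathbb N$, and let $\operatorname{av}$ denote the average over the lattice $D\mathbb Z^2/\ell\mathbb Z^2$. At lattice points $x$, the variables

$$\sigma_x=\mathbf 1_{b_\varepsilon(x)\ge\lambda}$$

are independent and identically distributed, and $\sigma_x\Phi(f(x))=0$. The variance of $b_\varepsilon$ is at least $1-CL^{-2}$. Therefore

$$
p:=\mathbb E\sigma_x\ge cL^{-1}e^{-\lambda^2/2}=c\,\nu L^{17}. \tag{5.6}
$$

Let $m=\lceil1/(16\nu)\rceil$. Divide each lattice row in direction $e_1$ into blocks of consecutive points, each containing between $m$ and $2m$ points. The blocks have length at most $t=2/\nu$. Let $A$ denote averaging over blocks, and let $\|\cdot\|$ be the seminorm of Lemma 5.1 for these $\varepsilon$ and $t$.

Let $\mathcal Z$ be the set of all real lattice functions of the form

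$$z=\zeta+(1-A)u_\varepsilon,$$

where $\zeta$ is constant on blocks, $|\zeta|\le L^4$, and $\|u\|^2\le\nu L^4$. This is a deterministic bounded set. Put

$$Y=\sup_{z\in\mathcal Z}\operatorname{av}\big((p-\sigma)\Phi(z)\big).$$

The choice $z\equiv L^4$ shows that $Y\ge0$.

**Step 2: A uniform law of large numbers.** Let $\omega_x$ be independent symmetric signs, independent of $b$. We use the contraction principle [LT91, Theorem 4.12 and its proof]: for a bounded set of vectors $z$ and a $1$-Lipschitz function $\Phi$,

$$\mathbb E\sup_z\sum_x\omega_x\Phi(z_x)\le\mathbb E\sup_z\sum_x\omega_xz_x .$$

We symmetrize and then apply this inequality, conditionally on $\sigma$, to the indices with $\sigma_x=1$. The result is

$$
\mathbb EY\le2\,\mathbb E\sup_{z\in\mathcal Z}\operatorname{av}(\omega\sigma\Phi(z))\le2\,\mathbb E\sup_{z\in\mathcal Z}\operatorname{av}(\omega\sigma z).
$$

The term $\zeta$ contributes at most $2L^4\,\mathbb E\operatorname{av}|A(\omega\sigma)|\le2L^4\sqrt{p/m}$.

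For the other term, apply Lemma 5.1 to $Z_k=\operatorname{av}(\omega\sigma(1-A)E_k)$. These variables satisfy

$$\mathbb E|Z_k|^2\le4p\,(D/\ell)^2\min(1,t|k_1|)^2 .$$

The contribution is thus at most $C(\nu L^4)^{1/2}p^{1/2}L^3$. Altogether,

$$
\mathbb EY\le CL^5\sqrt{p\nu}. \tag{5.7}
$$

**Step 3: Application to the roof.** By Lemma 5.1, the event $\{\|h\|^2\le\nu L^4\}$ fails with probability at most $CL^{-3}$.

Let $\beta=\mathbf 1_{|Af|>L^4}$, which is constant on blocks. From $h\ge b$ and (4.2) we get $\mathbb E|f(0)|\le CL$. Hence $\mathbb E\operatorname{av}\beta\le CL^{-3}$.

On the event above, the function $z=(1-\beta)Af+(1-A)f$ belongs to $\mathcal Z$. It equals $f$ wherever $\beta=0$, so $\sigma\Phi(z)\le\sigma\beta$. It follows that

$$
\begin{aligned}
p\operatorname{av}\Phi(f)&\le p\operatorname{av}\beta+p\operatorname{av}\Phi(z)\\
&\le p\operatorname{av}\beta+Y+\operatorname{av}(\sigma\beta)\\
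&\le2p\operatorname{av}\beta+Y+\operatorname{av}|A\sigma-p| .
\end{aligned}
$$

The last term has expectation at most $\sqrt{p/m}$. By (5.6) and (5.7),

$$
\mathbb E\Phi(f(0))\le CL^{-3}+CL^5\sqrt{\nu/p}\le CL^{-3}.
$$

Since $f\ge b_\varepsilon$, we have

$$(\lambda-f)_+\le\Phi(f)+(\lambda+|b_\varepsilon|)\mathbf 1_{\Phi(f)=1}.$$

The Cauchy–Schwarz inequality gives $\mathbb E(\lambda-f(0))_+\le C/L$. Finally, by (4.2) and $0\le L-\lambda\le36\log L/L$,

$$
\mathbb E|f(0)-\lambda|=\mathbb E\langle h\rangle-\lambda+2\,\mathbb E(\lambda-f(0))_+\le C\frac{\log L}{L}.\qquad∎
$$

### 5.4 Proof of Proposition 3.3

Large contact forces make the roof fluctuate on every transverse scale. There are about $L^2$ dyadic scales, and Lemma 5.2 bounds their combined effect.

Let $\varepsilon=1/L$. Consider the dyadic numbers $r\in[R,R^2]$, of which there are $J\ge cL^2$. Set

$$u^r=(\phi_r-\phi_{2r})*h_\varepsilon .$$

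**Step 1: One scale.** We claim that, for each such $r$,

$$
\langle P,\mathbf 1_{F_R>X}\rangle\le\frac{C\nu}{X}\,\big\langle\min(X,|u^r|)\big\rangle . \tag{5.8}
$$

For $t\ge r$, define

$$
G=\frac1{rt}\int_0^t\int_r^{2r}(\phi_s*P_\varepsilon)(\cdot+ye_1)\,ds\,dy=:\mathcal K*P .
$$

Then $G\ge0$ and $\langle G\rangle=\nu$. The equation gives $\partial_1u^r=\int_r^{2r}(\phi_s*P_\varepsilon-\nu)\,ds$. Therefore

$$
rt\,(G-\nu)=u^r(\cdot+te_1)-u^r . \tag{5.9}
$$

Let $\mathcal R=[-t,0]\times[-r,r]$. For $z\in\mathcal R$, the set of $y\in[0,t]$ with $|z+ye_1|\le2r$ has measure at least $r$. The Harnack inequality and $F_r\ge F_R$ thus give a universal $c_0\in(0,1]$ such that

$$
\mathcal K(z)\ge\frac{c_0}{rt},\qquad G(x+z)\ge\frac{c_0}{rt}F_R(x)\qquad\text{for all }z\in\mathcal R\text{ and all }x .
$$

Choose $t=c_0X/(2\nu r)$. Since $X\ge L^{-2}$ and $r\le\nu^{-1/4}$, we indeed have $t\ge r$.

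If $F_R(x)>X$, then $G\ge2\nu$ on $x+\mathcal R$. Consequently,

$$
\mathbf 1_{F_R(x)>X}\le C\int\mathcal K(z)\,\mathbf 1_{G(x+z)\ge2\nu}\,dz .
$$

Integrating against $P$ and using $\langle G\rangle=\nu$, we obtain

$$
\langle P,\mathbf 1_{F_R>X}\rangle\le C\langle G\,\mathbf 1_{G\ge2\nu}\rangle\le C\langle(G-\nu)_+\rangle=C\langle(\nu-G)_+\rangle .
$$

By (5.9), $G\ge0$ and $\nu rt\le X$,

$$
rt\,(\nu-G)_+\le\min\big(X,\,|u^r|+|u^r(\cdot+te_1)|\big).
$$

Since $1/(rt)=2\nu/(c_0X)$, this proves (5.8).

**Step 2: Summation over the scales.** Let $\Sigma=(\sum_r|u^r|^2)^{1/2}$. The kernels $\psi_r=\phi_r-\phi_{2r}$ have mean zero and satisfy

$$
\sum_r|\hat\psi_r(k)|^2\le C,\qquad\Big(\sum_r|\nabla\psi_r(x)|^2\Big)^{1/2}\le C|x|^{-3}.
$$

By the Hilbert-space-valued Calderón–Zygmund theorem [Ste70, Chapter II, §5], the associated square function is of weak type $(1,1)$ on $\mathbb R^2$. The constant does not depend on the range of $r$. Apply this to the restriction of $h_\varepsilon-L$ to a ball, and let the radius tend to infinity. We obtain

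$$
\langle\mathbf 1_{\Sigma>s}\rangle\le\frac Cs\,\langle|h_\varepsilon-L|\rangle\qquad\text{for all }s>0 .
$$

Since $X\le1$, the Cauchy–Schwarz inequality gives $J^{-1}\sum_r\min(X,|u^r|)\le\min(1,J^{-1/2}\Sigma)$. By Lemma 5.2 and $J\ge cL^2$,

$$
\mathbb E\big\langle\min(1,J^{-1/2}\Sigma)\big\rangle\le\int_0^1\min\Big(1,\frac{C\log L}{L^2s}\Big)\,ds\le C\frac{(\log L)^2}{L^2}.
$$

Averaging (5.8) over $r$ and taking expectations completes the proof. ∎

## A Appendix: Proof of Lemma 1.1

Call a signed measure $\mathfrak h$ on $\mathbb T$ a *weak solution* if

$$
\mathfrak h\ge b,\qquad P:=\nu+\Lambda\partial_1\mathfrak h\ge0,\qquad\nu\langle\mathfrak h\rangle\le\langle P,b\rangle .
$$

By (2.2), every solution is a weak solution.

**Step 1: A weak solution exists.** For $\delta>0$, the operator $\Lambda\partial_1+\delta(1-\Delta)$ defines a bounded coercive bilinear form on $H^1(\mathbb T)$. The Lions–Stampacchia theorem [LS67] states that the variational inequality for such a form is solvable on every nonempty closed convex set. It gives $h^\delta\ge b$ with

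$$
P^\delta:=\nu+\Lambda\partial_1h^\delta+\delta(1-\Delta)h^\delta\ge0,\qquad\langle P^\delta,h^\delta-b\rangle=0 .
$$

By skew-symmetry,

$$
\nu\langle h^\delta\rangle\le\langle P^\delta,h^\delta\rangle=\langle P^\delta,b\rangle\le(\nu+\delta\langle h^\delta\rangle)\max b .
$$

Thus $\langle h^\delta\rangle$ is bounded above for small $\delta$, and $h^\delta$ is bounded in $L^1$. Every weak-$*$ limit point as $\delta\to0$ is a weak solution.

**Step 2: A weak solution is a solution and is determined by $P$.** We have $\langle P,\mathfrak h_r\rangle=\nu\langle\mathfrak h\rangle\le\langle P,b\rangle$ and $\mathfrak h_r\ge b_r$. As in (2.3), for $s>0$,

$$
\sum_k\hat\rho(rk)|k|k_1\sin(sk_1)|\hat{\mathfrak h}(k)|^2\le\langle P,b-b_r(\cdot-se_1)\rangle\le\nu(s+r)\|\nabla b\|_\infty .
$$

Integrate against $S^{-1}e^{-s/S}ds$, after which all terms are nonnegative. Let $r\to0$, divide by $S$, and let $S\to0$. Fatou's lemma gives $|\partial_1\mathfrak h|_{1/2}^2\le\nu\|\nabla b\|_\infty$.

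Let $\tilde h$ consist of the Fourier modes of $\mathfrak h$ with $k_1\ne0$. It is determined by $P$, and $\tilde h,\partial_1\tilde h\in H^{1/2}$. Put

$$\psi=\max_{x_1}(b-\tilde h).$$

For $d=1$, this is a constant. For $d=2$, we have $b-\tilde h\in H^{1/2}_{x_2}(H^1_{x_1})$, and the maximum is a Lipschitz functional on $H^1_{x_1}$. The characterization of $H^{1/2}$ by difference quotients shows that $\psi\in H^{1/2}$.

The function $h=\tilde h+\psi$ has the same pressure $P$. Since $\mathfrak h-\tilde h$ does not depend on $x_1$, we have $b\le h\le\mathfrak h$. Moreover,

$$
0\le\langle P,h-b\rangle=\nu\langle h\rangle-\langle P,b\rangle\le\nu\langle h-\mathfrak h\rangle\le0 .
$$

Hence $\mathfrak h=h$, and this is a solution.

**Step 3: Uniqueness and (1.2).** Let $(h,P)$ and $(h',P')$ be solutions for the same bed, with gaps $g$ and $g'$. By (2.1) and (2.2), $\langle P,g'\rangle+\langle P',g\rangle=0$. Both terms are nonnegative, so both vanish.

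The function $s\mapsto\langle P,g'(\cdot+se_1)\rangle$ is nonnegative, continuously differentiable and zero at $s=0$. Its derivative there vanishes, that is,

$$\langle\Lambda\partial_1h,\partial_1h'\rangle=\langle P,\partial_1b\rangle=\tau .$$

Taking $h'=h$ gives the identities in (1.2). The inequality in (1.2) follows from $\tau=\langle\Lambda\partial_1h,\partial_1b\rangle$ and the Cauchy–Schwarz inequality.

For general $h'$, symmetry gives $\tau=\tau'$, and hence $|\partial_1h-\partial_1h'|_{1/2}=0$. Thus $P=P'$, and $h=h'$ by Step 2.

Finally, weak solutions satisfy $\langle h\rangle\le\max b$. Their definition is stable under uniform convergence of $b$ and weak-$*$ convergence of $h$. By uniqueness, every Fourier coefficient of $h$ is therefore a continuous function of $b$. This proves measurability. ∎
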